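\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amssymb,enumitem,hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\sfF}{\mathsf{F}}
\newcommand{\sfH}{\mathsf{H}}
\newcommand{\sfK}{\mathsf{K}}
\newcommand{\sfR}{\mathsf{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title[Uniqueness and non-uniqueness for Hughes' equation]{On uniqueness and non-uniqueness of entropy solutions for Hughes' nonlocal transport equation with nonlinear mobility}
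\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hughes' model; Entropy solutions; Non-uniqueness; Nonlocal transport equations; Gradient flow.}
\subjclass[2020]{35L65; 35A02; 35R25; 35F21; 76A30}

\begin{document}

\begin{abstract}
We settle the uniqueness problem for the one-dimensional Hughes model of pedestrian flow, for Hughes' original cost and for affine costs. With the original cost the model is ill-posed. A two-state initial datum has a continuum of piecewise regular entropy solutions, and no selection of entropy solutions depends continuously on the data. Non-uniqueness holds for every convex cost that blows up at the maximal density, even for Lipschitz data. With an affine cost, where the equation has a generalized gradient structure, entropy solutions are unique for all bounded data and form a contraction semigroup in the Kolmogorov distance. We also prove global existence for every convex cost.
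\end{abstract}

\maketitle

\section{Introduction}

This article is about the Cauchy problem for the equation
\begin{equation}\label{eq:main}
\partial_t\rho_t=\partial_x\bigl(\vartheta(\rho_t)\,\sign\sfF_\rho\bigr)\quad\text{in }(0,\infty)\times\R,\qquad
\sfF_\rho(t,x)=-\frac12\int_{-1}^1\sign(x-y)\,c(\rho_t(y))\,dy\,.
\end{equation}
The \emph{mobility} $\vartheta\ge0$ vanishes at the densities $0$ and $1$, and $c>0$ is a given \emph{cost}. The force $\sfF_\rho(t,\cdot)$ has a single zero $\xi(t)\in(-1,1)$, called the \emph{turning point}, so \eqref{eq:main} reads
\begin{equation}\label{eq:hughes}
\partial_t\rho+\partial_x\bigl(\sign(x-\xi(t))\,\vartheta(\rho)\bigr)=0\,,\qquad
\int_{-1}^{\xi(t)}c(\rho_t)\,dx=\int_{\xi(t)}^1c(\rho_t)\,dx\,.
\end{equation}
This is Hughes' model \cite{Hughes} for the evacuation of a corridor with exits at $x=\pm1$. The original choice is
\begin{equation}\label{eq:original}
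\vartheta(\rho)=\rho(1-\rho)\,,\qquad c(\rho)=\frac1{1-\rho}\,.
\end{equation}
The other case that has been studied in depth is the affine cost $c(\rho)=1+\alpha\rho$.

When the velocity field is Lipschitz in space, nonlocal transport equations with nonlinear mobility are well understood. Fagioli and Tse \cite{FT} proved well-posedness of entropy solutions for regular and Newtonian interaction forces, and exhibited a gradient structure. See \cite{DFR} for earlier work, \cite{RS} for mildly singular kernels, and \cite{Chodron} for several dimensions. In \eqref{eq:main} the force is still of Newtonian type, but only its sign enters. The velocity then jumps at a point that depends on the solution, and Kru\v zkov's stability estimate no longer closes.

The theory of \eqref{eq:hughes} is surveyed in \cite{survey}. A regularized model is well-posed \cite{DMPW}. Riemann problems were solved in \cite{AD,EGR}, and \cite{EGR} introduced the notion of entropy solution. Existence was first shown for data such that no pedestrian crosses the turning curve \cite{AGR,DFRR}. For affine costs it was extended to general data by Andreianov, Rosini and Stivaletta \cite{ARS} and by Andreianov and Girard \cite{AG}; see also \cite{Sto} for weak solutions. Uniqueness has remained open. The best result known to us is due to Andreianov, Fagioli, Rosini and Stivaletta \cite{AFRS}, and concerns affine costs and solutions in which nobody crosses the turning curve.

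We show that the answer depends on the cost. It is positive, with no restriction on crossings, for affine costs. It is negative for \eqref{eq:original}, and no additional admissibility condition can restore well-posedness there.

\subsection{Background and methodology}
The positive result comes from the cumulative mass
\[
\sfR_t(x)=\int_{-\infty}^x\rho_t(y)\,dy\,.
\]
It solves $\partial_t\sfR=\vartheta(\partial_x\sfR)$ to the left of the turning curve and $\partial_t\sfR=-\vartheta(\partial_x\sfR)$ to the right. Since $\vartheta$ is concave and non-negative, $\sfR$ is a subsolution of the first equation and a supersolution of the second \emph{on the whole line}. The difference of two cumulative masses can therefore reach a new maximum only between the two turning curves. For an affine cost, the balance condition in \eqref{eq:hughes} is linear in $\sfR$ and rules this out. The use of the cumulative mass for Newtonian forces is classical; see e.g.\ \cite{BCDP}.

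A nonlinear convex cost is dissipated by shocks, and this creates a delayed feedback. Suppose that the turning point advances into a crowd of constant density, leaving behind it the density $r(t)$. This value travels along a characteristic and later meets a shock at the back of a jam. There it sets the rate at which the cost on the left decreases, and hence the speed of the turning point. The balance condition becomes the delay equation
\begin{equation}\label{eq:DE}\tag{DE}
\Lambda\bigl(r(t)\bigr)-D\bigl(r(\theta(t))\bigr)=\text{const}\,.
\end{equation}
Here $\Lambda$ and $D$ are explicit functions, and $\theta(t)<t$ is the emission time of the characteristic absorbed at time $t$. If the shock starts at the turning point, the delay $t-\theta(t)$ vanishes at $t=0$, and the feedback acts infinitely many times in any initial time interval. When $|D'|>\Lambda'$, each passage amplifies a perturbation, and non-constant solutions grow out of the constant one.

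The constant solution of \eqref{eq:DE} is the self-similar Riemann solution of \cite{AD,EGR}. The idea of deriving non-uniqueness from an unstable self-similar solution is familiar from fluid mechanics \cite{JS}.

\subsection{Notation, assumptions and definitions}\label{sec:defi}

\subsubsection*{Assumptions}
Let $I$ be either $[0,1]$ or $[0,1)$. We always assume:
\begin{itemize}[leftmargin=4em]
\item[(A-$\vartheta$)] $\vartheta\in C^3([0,1])$, $\vartheta''<0$ and $\vartheta(0)=\vartheta(1)=0$.
\item[(A-$c$)] $c\in C^2(I)$ is convex and non-decreasing, and $c(0)>0$.
\item[(In)] The initial datum $\bar\rho$ is measurable, has compact support, and takes values in a compact subset of $I$.
\end{itemize}

\subsubsection*{Notation}
We set
\[
L=\max|\vartheta'|\,,\qquad \beta(k)=\frac{\vartheta(k)}k\,,\qquad q(k)=\int_0^kc'(s)\,\vartheta'(s)\,ds\,.
\]
Thus $\pm q$ is the entropy flux of $c$ for the flux $\pm\vartheta$. The backward cone of height $\delta$ is
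\[
\calC_\delta(t,x)=\{(s,y):\ t-\delta\le s\le t,\ |y-x|\le L(t-s)\}\,.
\]

\subsubsection*{Definitions}
It is convenient to separate the two conditions in \eqref{eq:hughes}.

\begin{defi}\label{def:sol}
Let $\rho\in C([0,T];L^1(\R))$ take values in a compact subset of $I$, with $\rho_0$ satisfying (In), and let $\xi:[0,T]\to\R$ be bounded and measurable. We call $(\rho,\xi)$ an \emph{admissible pair} if, for every $k\in[0,1]$,
\begin{equation}\label{eq:EI}\tag{EI}
\partial_t|\rho-k|+\partial_x\Bigl[\sign(x-\xi(t))\sign(\rho-k)\bigl(\vartheta(\rho)-\vartheta(k)\bigr)\Bigr]\le2\vartheta(k)\,\delta_{x=\xi(t)}
\end{equation}
in the sense of distributions on $(0,T)\times\R$. We call $\rho$ an \emph{entropy solution} of \eqref{eq:main} if, in addition, $\xi(t)$ is the turning point of $\rho_t$ for every $t$. In that case $\xi$ is continuous.
\end{defi}

\begin{remark}
This is the notion of \cite{EGR}, in the whole-line form used in \cite{ARS}. For data supported in $[-1,1]$, that form corresponds to zero Dirichlet data at the exits; see \cite{survey}. We do not require $\xi$ to be Lipschitz or $\rho$ to have bounded variation, so our uniqueness statements cover the solutions of those papers. Our counterexamples do have both properties.
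\end{remark}

\subsection{Origin of the model and connection to gradient flows}
In Hughes' model each pedestrian walks with speed $\beta(\rho)$ towards the exit that is cheapest to reach, the price per unit length being $c(\rho)$. The choice $c=1/\beta$ in \eqref{eq:original} measures travel time.

For $c(\rho)=1+\alpha\rho$, the force inside the corridor is
\[
\sfF_\rho=V'+W'*(\rho\one_{(-1,1)})\,,\qquad V(x)=-\tfrac12x^2\,,\quad W(x)=-\tfrac\alpha2|x|\,.
\]
This is the force generated by the energy of \cite{FT} with a repulsive Newtonian interaction. The flux $j=-\vartheta(\rho)\sign\sfF_\rho$ obeys their force-flux relation $j\in\partial_2\mathcal R^*(\rho,-\sfF_\rho)$, with the quadratic dual dissipation potential replaced by
\[
\mathcal R^*(\rho,\zeta)=\int|\zeta|\,\vartheta(\rho)\,dx\,.
\]
Apart from the outflow at the exits, the affine model is thus a generalized gradient flow. For a nonlinear cost the force is no longer of this form.

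\subsection{Main results}
Our first result shows that Hughes' model is ill-posed.

\begin{mainthm}\label{thm:A}
Suppose that $c(\rho)\to\infty$ as $\rho\to1$. Then there exist a piecewise constant datum $\bar\rho$ supported in $[-1,1]$, a time $T>0$, and a continuum of distinct entropy solutions on $[0,T]$ with datum $\bar\rho$, such that:
\begin{enumerate}[label=(\roman*)]
\item each of them lies in $L^\infty(0,T;BV(\R))$, has a $C^1$ turning curve, and for $t>0$ is locally Lipschitz away from this curve and finitely many Lax shocks;
\item if $\rho$ is one of them and $0<s<T$, then $\rho_{s+\cdot}$ is the \emph{only} entropy solution on $[0,T-s]$ with datum $\rho_s$;
\item no map assigning to each datum an entropy solution on $[0,T/2]$ is continuous at $\bar\rho$, from $L^1(\R)$ into the space of distributions.
\end{enumerate}
For the model \eqref{eq:original} one can take $\bar\rho=a\one_{(-1,x_0)}+b\one_{(x_0,1)}$ for suitable $a$, $b$, $x_0$.

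There is also a Lipschitz datum, vanishing near its turning point, that has a continuum of entropy solutions.
\end{mainthm}

By (ii), each solution in the family is a limit of uniquely determined solutions. None of them can be discarded by a criterion that is stable under limits. For affine costs the situation is the opposite.

\begin{mainthm}\label{thm:B}
Let $c(\rho)=1+\alpha\rho$ with $\alpha>0$, and $I=[0,1]$. Every datum satisfying (In) has exactly one entropy solution. Any two entropy solutions $\rho$, $\tilde\rho$ satisfy
\begin{equation}\label{eq:contraction}
\max_\R(\sfR_t-\tilde\sfR_t)\le\max_\R(\sfR_0-\tilde\sfR_0)\,,\qquad|\xi(t)-\tilde\xi(t)|\le2\alpha\,\|\sfR_0-\tilde\sfR_0\|_\infty
\end{equation}
for all $t\ge0$. If $\tilde\rho$ is instead a solution for the cost $1+\tilde\alpha\rho$ with $\tilde\alpha>0$, then
\begin{equation}\label{eq:parameter}
\max_\R(\sfR_t-\tilde\sfR_t)\le\max_\R(\sfR_0-\tilde\sfR_0)+\Bigl(1+\tfrac12L\bigl(2+\max\{\alpha,\tilde\alpha\}\bigr)t\Bigr)\Bigl|\frac1\alpha-\frac1{\tilde\alpha}\Bigr|\,.
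\end{equation}
\end{mainthm}

In particular, the deterministic particle approximation of \cite{ARS} converges without passing to subsequences. The last result shows that existence is never the obstacle. It also extends the solutions of Theorem~\ref{thm:A} to all times.

\begin{mainthm}\label{thm:C}
Every datum satisfying (In) has a global entropy solution with $0\le\rho\le\|\bar\rho\|_\infty$, whose turning curve is continuous and has locally bounded variation.
\end{mainthm}

The proof of Theorem~\ref{thm:A} also applies to some bounded costs (Remark~\ref{rem:bounded}). We do not know whether uniqueness holds for nonlinear costs that are close to affine ones.

Theorems~\ref{thm:C}, \ref{thm:B} and \ref{thm:A} are proved in Sections~\ref{sec:proofC}, \ref{sec:proofB} and \ref{sec:proofA}, respectively. The two-state datum is given in Appendix~\ref{app}.

\section{Cumulative mass and time-discrete approximation}

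Let $\sfK^\pm_t$ be the Kru\v zkov semigroup of $\partial_tu\pm\partial_x\vartheta(u)=0$, acting on integrable functions with values in $[0,1]$. Put $\ell(v)=\max_{0\le k\le1}\{vk+\vartheta(k)\}$ and
\[
\sfH^-_t\sfR(x)=\min_{|v|\le L}\bigl\{\sfR(x-vt)+t\ell(v)\bigr\}\,,\qquad
\sfH^+_t\sfR(x)=\max_{|v|\le L}\bigl\{\sfR(x+vt)-t\ell(v)\bigr\}\,.
\]
We use three classical facts \cite{Kru,Daf}.
\begin{itemize}[leftmargin=3em]
\item[(F1)] The curve $t\mapsto\sfK^\pm_tu$ is continuous in $L^1$. If $\rho\in C([0,T];L^1)$ satisfies Kru\v zkov's inequalities for the flux $\pm\vartheta$ near a cone $\calC_\delta(t,x)$, then it agrees near that cone with the Kru\v zkov solution issued from $\rho_{t-\delta}$.
\item[(F2)] (Lax) If $\sfR$ is the cumulative mass of $u$, then $\sfH^\pm_t\sfR$ is that of $\sfK^\pm_tu$.
\item[(F3)] (Oleinik) For fixed $t>0$, the functions $\sfK^\pm_tu$ are bounded in $BV_{loc}(\R)$, uniformly in $u$.
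\end{itemize}

\subsection{A maximum principle for the cumulative mass}

\begin{lemma}\label{lem:basic}
Let $(\rho,\xi)$ be an admissible pair.
\begin{enumerate}[label=(\roman*)]
\item If $\rho_s\le k$ on $[x_1,x_2]$ and $t>s$, then $\rho_t\le k$ on $[x_1+L(t-s),x_2-L(t-s)]$. In particular $\rho$ has bounded support.
\item The function $\sfR$ is Lipschitz, and $\partial_t\sfR=-\sign(x-\xi)\,\vartheta(\partial_x\sfR)$ almost everywhere.
\item For $0<\delta\le t$ we have
\[
\sfH^+_\delta\sfR_{t-\delta}\le\sfR_t\le\sfH^-_\delta\sfR_{t-\delta}\qquad\text{on }\R\,.
\]
The first inequality is an equality at $x$ if $\calC_\delta(t,x)$ lies to the right of the graph of $\xi$, at positive distance from it. The second is an equality if the cone lies likewise to the left.
\end{enumerate}
\end{lemma}

\begin{proof}
The choices $k=0$ and $k=1$ in \eqref{eq:EI} give the conservation law in \eqref{eq:hughes}. Hence
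\[
\partial_t(\rho-k)+\partial_x\bigl[\sign(x-\xi)(\vartheta(\rho)-\vartheta(k))\bigr]=-2\vartheta(k)\,\delta_{x=\xi(t)}\,.
\]
Adding this to \eqref{eq:EI} gives $\partial_t(\rho-k)^++\partial_xQ\le0$ for a flux with $|Q|\le L(\rho-k)^+$. Integration over a trapezoid proves (i). Assertion (ii) follows by integrating the conservation law in $x$.

By (ii), $|\partial_t\sfR|=\vartheta(\partial_x\sfR)$, so for every $v$
\[
\partial_t\sfR+v\,\partial_x\sfR\le\ell(v)\,,\qquad\partial_t\sfR-v\,\partial_x\sfR\ge-\ell(v)\qquad\text{almost everywhere}\,.
\]
Integrating along almost every line of the given slope, and then using continuity, we obtain the inequalities in (iii). Away from the graph of $\xi$, \eqref{eq:EI} is Kru\v zkov's inequality. Under the cone condition, (F1) and (F2) show that $\sfR$ and the corresponding function $\sfH^\pm\sfR_{t-\delta}$ have the same space-time gradient near the cone. They agree on its base, hence at its vertex.
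\end{proof}

\begin{lemma}\label{lem:max}
Let $(\rho,\xi)$ and $(\tilde\rho,\tilde\xi)$ be admissible pairs with continuous curves, and let $w=\sfR-\tilde\sfR$. If $\calC_\delta(t,x)$ lies strictly to the right of $\xi$, or strictly to the left of $\tilde\xi$, then
\begin{equation}\label{eq:cone}
w(t,x)\le\max_\R w(t-\delta,\cdot)\,.
\end{equation}
Consequently, the maximum of $w$ over a strip $[t_1,t_2]\times\R$ is attained at $t=t_1$ or on the set $\{\tilde\xi(t)\le x\le\xi(t)\}$.
\end{lemma}

\begin{proof}
In the first case $\sfR_t(x)=\sfH^+_\delta\sfR_{t-\delta}(x)$ and $\tilde\sfR_t(x)\ge\sfH^+_\delta\tilde\sfR_{t-\delta}(x)$. In the second, $\sfR_t(x)\le\sfH^-_\delta\sfR_{t-\delta}(x)$ and $\tilde\sfR_t(x)=\sfH^-_\delta\tilde\sfR_{t-\delta}(x)$. Subtraction gives \eqref{eq:cone}.

The function $w$ is constant for large positive $x$ and for large negative $x$. So for $\eta>0$, $w-\eta t$ attains its maximum over the strip. By \eqref{eq:cone} with small $\delta$, this cannot happen at a point with $t>t_1$ and either $x>\xi(t)$ or $x<\tilde\xi(t)$. Now let $\eta\to0$.
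\end{proof}

\subsection{A priori estimates for the approximation}
Fix a time step $\tau>0$, and set $t_n=n\tau$ and $\rho^\tau_0=\bar\rho$. Given $\rho^\tau_{t_n}$, let $\xi_n$ be its turning point. For $t\in[t_n,t_{n+1}]$ define
\[
\rho^\tau_t=\rho^-_t+\rho^+_t\,,\qquad\rho^\pm_t=\sfK^\pm_{t-t_n}\bigl(\rho^\tau_{t_n}\one_{\{\pm(x-\xi_n)>0\}}\bigr)\,,
\]
and put $\xi^\tau=\xi_n$ on $[t_n,t_{n+1})$. Since $\vartheta\ge0$, the mass of $\rho^+$ to the left of $\xi_n$ cannot increase, and so remains zero. The symmetric statement holds for $\rho^-$. The two parts therefore have disjoint supports, and $0\le\rho^\tau\le\|\bar\rho\|_\infty$.

\begin{lemma}\label{lem:scheme}
The pair $(\rho^\tau,\xi^\tau)$ is admissible. There is a constant $C$ such that, for $\tau\le1$ and $T>0$,
\[
|D\xi^\tau|([0,T])\le C(1+T)\,,\qquad\int_0^T\bigl|\sfF_{\rho^\tau}(t,\xi^\tau(t))\bigr|\,dt\le C(1+T)\,\tau\,.
\]
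\end{lemma}

\begin{proof}
Add Kru\v zkov's inequalities for $\rho^+$ and $\rho^-$. The sum of the entropies is $|\rho^\tau-k|+k$. The sum of the fluxes is the flux in \eqref{eq:EI} minus $\vartheta(k)\sign(x-\xi_n)$. This gives \eqref{eq:EI}.

Let $\bar c=c-c(0)\ge0$. On the $n$-th time step, $-\partial_t\bar c(\rho^\pm)\mp\partial_xq(\rho^\pm)$ are non-negative measures. Let $d_n$ be the sum of their masses. Because the supports are disjoint,
\[
d_n=\int_\R\bar c(\rho^\tau_{t_n})\,dx-\int_\R\bar c(\rho^\tau_{t_{n+1}})\,dx\,,\qquad\text{and so}\qquad\sum_nd_n\le\int_\R\bar c(\bar\rho)\,dx\,.
\]
During this step, the cost of $(\xi_n,1)$ changes only by dissipation and by the bounded flux $q$ through $x=1$. The same holds for $(-1,\xi_n)$. Hence
\[
|\sfF_{\rho^\tau}(t,\xi_n)|\le d_n+C\tau\qquad\text{for }t_n\le t\le t_{n+1}\,.
\]
Since $|\partial_x\sfF_{\rho^\tau}|\ge c(0)$ in $(-1,1)$, we also get $c(0)\,|\xi_{n+1}-\xi_n|\le d_n+C\tau$. Summation over $n$ proves both estimates.
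\end{proof}

\subsection{Compactness and proof of Theorem~\ref{thm:C}}\label{sec:proofC}
Along a subsequence, $\sfR^\tau\to\sfR$ locally uniformly, $\xi^\tau\to\xi$ pointwise with $\xi\in BV_{loc}$, and $|D\xi^\tau|$ converges weakly to a Radon measure $\nu$ on $[0,\infty)$. Put $\rho_t=\partial_x\sfR_t$ for every $t$.

Suppose that $\nu([t_1,t_2])<\eps$. For small $\tau$, the curve $\xi^\tau$ stays within $2\eps$ of $\xi(t_1)$ on $[t_1,t_2]$. By Lemma~\ref{lem:basic}(iii),
\begin{equation}\label{eq:HL}
\sfR^\tau_t(x)=\sfH^\pm_{t-t_1}\sfR^\tau_{t_1}(x)\qquad\text{if }t\in[t_1,t_2]\text{ and }\pm\bigl(x-\xi(t_1)\bigr)>2\eps+L(t_2-t_1)\,.
\end{equation}
The same identity holds for the limit $\sfR$.

If $t>0$ is not an atom of $\nu$, we can apply \eqref{eq:HL} with $t_1<t=t_2$ and with $\eps$ and $t-t_1$ arbitrarily small. Then (F2) and (F3) show that $\rho^\tau_t\to\rho_t$ in $L^1(\R)$. We may therefore pass to the limit in \eqref{eq:EI}, and Lemma~\ref{lem:scheme} gives $\sfF_\rho(t,\xi(t))=0$ for almost every $t$.

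It remains to prove continuity in time. Fix $t_0\ge0$ and $\eps>0$, and choose $\delta<\eps$ with $\nu((t_0,t_0+\delta])<\eps$. In \eqref{eq:HL} for $\sfR$, take $t_2=t_0+\delta$ and let $t_1\downarrow t_0$. We find that, outside an interval of length $O(\eps)$, $\rho_t=\sfK^\pm_{t-t_0}\rho_{t_0}$ for $t\in[t_0,t_0+\delta]$. By (F1), $\rho$ is right-continuous in $L^1$ at $t_0$. For $t_0>0$, left-continuity follows in the same way from an interval with $\nu([t_0-\delta,t_0))<\eps$, since \eqref{eq:HL} extends to $t=t_0$ by continuity of $\sfR$.

The turning point of $\rho_t$ is therefore continuous in $t$. It agrees with $\xi(t)$ for almost every $t$, so it has locally bounded variation and can replace $\xi$ in \eqref{eq:EI}.\qed

\section{Uniqueness for affine costs}

\subsection{Proof of Theorem~\ref{thm:B}}\label{sec:proofB}
Existence is given by Theorem~\ref{thm:C}. For $c=1+\alpha\rho$, the balance condition in \eqref{eq:hughes} is
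\begin{equation}\label{eq:affine}
\frac{\xi(t)}\alpha+\sfR_t(\xi(t))=\frac{\sfR_t(1)+\sfR_t(-1)}2\,.
\end{equation}
It also gives $1+\xi\le(1+\alpha)(1-\xi)$ and the symmetric inequality. So $\xi$ stays at distance at least $2/(2+\alpha)$ from the exits.

Let $\rho$ and $\tilde\rho$ be entropy solutions for the parameters $\alpha$ and $\tilde\alpha$, and set
\[
w=\sfR-\tilde\sfR\,,\qquad\delta=\frac2{L(2+\max\{\alpha,\tilde\alpha\})}\,.
\]
Fix $t_1\ge0$, and let $M=\max w(t_1,\cdot)$ and $t_1<t<t_1+\delta$. The cones $\calC_{t-t_1}(t,\pm1)$ avoid both turning curves, so $w(t,\pm1)\le M$ by \eqref{eq:cone}.

Now let $\tilde\xi(t)\le x\le\xi(t)$. Since $\sfR_t$ and $\tilde\sfR_t$ are non-decreasing, \eqref{eq:affine} yields
\[
\frac x\alpha+\sfR_t(x)\le\frac{\sfR_t(1)+\sfR_t(-1)}2\,,\qquad\frac x{\tilde\alpha}+\tilde\sfR_t(x)\ge\frac{\tilde\sfR_t(1)+\tilde\sfR_t(-1)}2\,.
\]
Subtracting, and using $|x|<1$, we obtain
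\[
w(t,x)\le M+\Bigl|\frac1\alpha-\frac1{\tilde\alpha}\Bigr|\,.
\]
By Lemma~\ref{lem:max}, this bound holds on all of $[t_1,t_1+\delta]\times\R$. Iterating at most $1+t/\delta$ times gives \eqref{eq:parameter}.

For $\alpha=\tilde\alpha$ this is the first inequality in \eqref{eq:contraction}, and exchanging the two solutions gives uniqueness. The second inequality follows from \eqref{eq:affine}, because $x\mapsto x/\alpha+\sfR_t(x)$ has slope at least $1/\alpha$.\qed

\section{Branching of entropy solutions}

Fix two states $0<b<a<1$. For $0\le r<b$ define
\begin{gather*}
S(r)=\frac{\vartheta(b)+\vartheta(r)}{b-r}\,,\qquad\Lambda(r)=S(r)\bigl(c(r)+c(b)\bigr)+q(r)\,,\\
D(r)=q(r)-q(a)+\frac{\vartheta(a)-\vartheta(r)}{a-r}\bigl(c(a)-c(r)\bigr)\,,\\
E(r)=\vartheta(r)+(a-r)\vartheta'(r)-\vartheta(a)\,,\qquad N(r)=(a-b)S(r)+\vartheta(a)+\vartheta(b)\,.
\end{gather*}
Here $S(r)$ is the Rankine--Hugoniot speed of a turning curve with left state $r$ and right state $b$. The number $D(r)$ is the rate at which $c$ is dissipated by a shock from $a$ to $r$ for the flux $-\vartheta$. Clearly $N>0$. Strict concavity gives $E>0$ and
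\begin{equation}\label{eq:transversal}
(b-r)\bigl(S(r)+\vartheta'(r)\bigr)=\vartheta(b)+\vartheta(r)+(b-r)\vartheta'(r)>2\vartheta(b)>0\,.
\end{equation}
Direct differentiation gives $S'=(S+\vartheta')/(b-r)>0$ and
\begin{equation}\label{eq:derivatives}
\begin{aligned}
\Lambda'(r)&=\bigl(S(r)+\vartheta'(r)\bigr)\Bigl(\frac{c(r)+c(b)}{b-r}+c'(r)\Bigr)>0\,,\\
D'(r)&=-\frac{E(r)}{a-r}\Bigl(\frac{c(a)-c(r)}{a-r}-c'(r)\Bigr)\le0\,.
\end{aligned}
\end{equation}
We work near a state $r_*\in(0,b)$ such that
\begin{equation}\label{eq:conditions}
|D'(r_*)|>\Lambda'(r_*)\qquad\text{and}\qquad\Lambda(r_*)>2Lc(b)+q(b)\,.
\end{equation}
The first condition produces many solutions. The second makes each of them unique after any positive time.

\subsection{The delay equation}
Let $\lambda=1+N(r_*)/E(r_*)$ and $T_1=(1+\lambda)/2$, so that $1<T_1<\lambda$. By the first condition in \eqref{eq:conditions}, the relation
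\[
D(\Gamma(r))-D(r_*)=\Lambda(r)-\Lambda(r_*)
\]
defines a $C^1$ map $\Gamma$ near $r_*$, with $\Gamma(r_*)=r_*$ and $|\Gamma'|\le\kappa<1$. Fix $p\in(0,1]$ with $\kappa\lambda^p<1$.

For small $\eps>0$, let $\calK$ be the set of absolutely continuous functions $r$ on $[0,2\lambda]$ such that
\[
r(0)=r_*\,,\qquad|r'(\tau)|\le\eps\,\tau^{p-1}\quad\text{for almost every }\tau\,.
\]
This set is convex and compact in the uniform norm. For $r\in\calK$ define
\begin{equation}\label{eq:Theta}
\Theta_r(\tau)=\tau+\frac1{E(r(\tau))}\int_0^\tau N(r(s))\,ds\,.
\end{equation}
Both $r-r_*$ and $\tau r'$ are $O(\eps)$, uniformly on $\calK$. Therefore
\begin{equation}\label{eq:Theta-est}
\Theta_r'(\tau)=\lambda+O(\eps)\,,\qquad\Theta_r(\tau)=(\lambda+O(\eps))\,\tau\,.
\end{equation}
In particular $\Theta_r$ has a Lipschitz inverse $\theta_r$.

\begin{lemma}\label{lem:delay}
If $\eps$ is small, then for every constant $\phi$ with $|\phi|\le\eps(2\lambda)^{p-1}$ there is $r\in\calK$ such that $r'=\phi$ on $(1,2\lambda)$ and
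\begin{equation}\label{eq:delay}
\Lambda(r(t))-D\bigl(r(\theta_r(t))\bigr)=\Lambda(r_*)-D(r_*)\qquad\text{for }0\le t\le T_1\,.
\end{equation}
\end{lemma}

\begin{proof}
We solve the equation backwards in time. For $r\in\calK$ put
\[
\calA r(\tau)=\begin{cases}\Gamma\bigl(r(\Theta_r(\tau))\bigr)&\text{if }0\le\tau\le1\,,\\[2pt]
\Gamma\bigl(r(\Theta_r(1))\bigr)+\phi\,(\tau-1)&\text{if }1\le\tau\le2\lambda\,.\end{cases}
\]
This is well defined by \eqref{eq:Theta-est}, and $\calA r(0)=r_*$. For almost every $\tau<1$,
\[
|(\calA r)'(\tau)|\le\kappa\,\eps\,\Theta_r(\tau)^{p-1}\,\Theta_r'(\tau)\le\kappa\bigl(\lambda^p+O(\eps)\bigr)\,\eps\,\tau^{p-1}\le\eps\,\tau^{p-1}\,.
\]
On $(1,2\lambda)$ the same bound holds by the choice of $\phi$. Thus $\calA$ maps $\calK$ into itself. It is continuous for uniform convergence, so it has a fixed point $r$ by Schauder's theorem. If $t\le T_1$, then $\theta_r(t)\le1$. Hence $r(\theta_r(t))=\Gamma(r(t))$, which gives \eqref{eq:delay}.
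\end{proof}

Next we turn $r$ into a density. For $t\le T_1$ set
\[
\xi(t)=\int_0^tS(r(s))\,ds\,,\qquad X(t,\tau)=\xi(\tau)-\vartheta'(r(\tau))(t-\tau)\,,\qquad\sigma(t)=X(t,\theta_r(t))\,.
\]
For $\theta_r(t)\le\tau\le t$ we have $t-\tau=O(\tau)$. So, by \eqref{eq:transversal} and for small $\eps$,
\[
\partial_\tau X=S(r)+\vartheta'(r)-\vartheta''(r)\,r'(\tau)(t-\tau)=S(r_*)+\vartheta'(r_*)+O(\eps)>0\,.
\]
Hence $X(t,\cdot)$ is a bi-Lipschitz map of $[\theta_r(t),t]$ onto $[\sigma(t),\xi(t)]$, and we may define
\begin{equation}\label{eq:wedge}
\rho_t(x)=\begin{cases}a&\text{if }x<\sigma(t)\,,\\ r(\tau)&\text{if }x=X(t,\tau),\ \theta_r(t)\le\tau\le t\,,\\ b&\text{if }x>\xi(t)\,.\end{cases}
\end{equation}

\begin{lemma}\label{lem:wedge}
The pair $(\rho,\xi)$ defined by \eqref{eq:wedge} satisfies \eqref{eq:EI}. The curve $\sigma$ is a Lax shock, $\rho$ is locally Lipschitz between $\sigma$ and $\xi$ for $t>0$, and the variation of $\rho_t$ is bounded uniformly in $t$.
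\end{lemma}

\begin{proof}
The regularity statements follow from the properties of $X$ and $r$. To check the conservation law we exhibit a primitive. Set $U=ax+\vartheta(a)t$ for $x\le\sigma(t)$ and $U=bx-\vartheta(b)t$ for $x\ge\xi(t)$. In between, with $r=r(\tau)$, set
\[
U(t,X(t,\tau))=b\,\xi(\tau)-\vartheta(b)\tau+(t-\tau)\bigl(\vartheta(r)-r\vartheta'(r)\bigr)\,.
\]
Differentiating in $\tau$ and in $t$, and using $(b-r)S=\vartheta(b)+\vartheta(r)$, we get $\partial_xU=r$ and $\partial_tU=\vartheta(r)$ in the middle region. Clearly $U$ is continuous across $\xi$. In the middle region we also have
\[
U(t,X)-aX-\vartheta(a)t=(t-\tau)E(r(\tau))-\int_0^\tau N(r(s))\,ds\,.
\]
By \eqref{eq:Theta} this vanishes for $t=\Theta_r(\tau)$, so $U$ is continuous across $\sigma$. Thus $U$ is Lipschitz, and $\rho=\partial_xU$ solves the conservation law in \eqref{eq:hughes}.

The jump at $\sigma$ is decreasing and the flux $-\vartheta$ is convex, so $\sigma$ is a Lax shock. On the curve $\xi$, with $r=r(t)$, \eqref{eq:EI} requires $G(k)\le2\vartheta(k)$, where
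\[
G(k)=\sign(b-k)\bigl(\vartheta(b)-\vartheta(k)\bigr)+\sign(r-k)\bigl(\vartheta(r)-\vartheta(k)\bigr)-S(r)\bigl(|b-k|-|r-k|\bigr)\,.
\]
We have $G=-2\vartheta$ on $[0,r]$ and $G=2\vartheta$ on $[b,1]$. On $[r,b]$, $G$ is affine and lies below the concave function $2\vartheta$ at both endpoints. This proves the inequality.
\end{proof}

\subsection{Weak-strong uniqueness}
We use Vasseur's theorem \cite{Vas}: a bounded entropy solution of a genuinely nonlinear scalar conservation law with $C^3$ flux has a strong $L^1$ trace on each Lipschitz part of the boundary of its domain.

\begin{prop}\label{prop:ws}
Let $\rho$ be an entropy solution. Suppose that, for $t\ge t_0$ and near $(t_0,\xi(t_0))$:
\begin{enumerate}[label=(\alph*)]
\item $\xi$ is $C^1$, and $\rho=b$ to the right of $\xi$;
\item to the left of $\xi$, $\rho$ is Lipschitz and smaller than $b$;
\item the left trace $r(t)$ satisfies $r(t)<b$ and $\Lambda(r(t))>2Lc(b)+q(b)$.
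\end{enumerate}
Then every entropy solution $\tilde\rho$ with $\tilde\rho_{t_0}=\rho_{t_0}$ agrees with $\rho$ on some interval $[t_0,t_0+\delta]$, $\delta>0$.
\end{prop}

\begin{proof}
Take $t_0=0$. Choose an interval $J=[x_l,x_r]\subset(-1,1)$ centred at $\xi(0)$, so small that (a)--(c) hold near $\{0\}\times J$ and
\begin{equation}\label{eq:J}
b\,|J|\,\Lip(\rho)\max_{[0,b]}c''<2c(0)\,.
\end{equation}
Here $\Lip(\rho)$ is the Lipschitz constant in (b). Take $\delta$ so small that $L\delta<|J|/8$ and that, for $t\le\delta$, both turning curves stay within $|J|/8$ of $\xi(0)$. By (F1), $\tilde\rho=\rho$ outside $J$ and near its endpoints. After decreasing $\delta$, we may assume that (a)--(c) hold on a neighbourhood of $J$ containing the base of every cone with vertex in $[0,\delta]\times J$. Then $\tilde\rho\le b$ in $J$, by Lemma~\ref{lem:basic}(i).

Define
\[
A(t)=\int_{x_l}^{\tilde\xi(t)}c(\tilde\rho_t)\,dx+\int_0^tq(\rho_s(x_l))\,ds\,,\qquad P(t)=\int_{\tilde\xi(t)}^{x_r}\bigl(c(b)-c(\tilde\rho_t)\bigr)\,dx\ge0\,.
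\]
Both solutions satisfy the balance condition, and they agree outside $J$. So $A+c(b)\tilde\xi+P$ equals the same expression computed for $\rho$. The derivative of the latter is $\Lambda(r)$, because $\dot\xi=S(r)$ and $\rho$ has no shocks in $J$. Thus
\begin{equation}\label{eq:balance}
\frac d{dt}\bigl(A+c(b)\tilde\xi+P\bigr)=\Lambda(r(t))\,.
\end{equation}

\emph{Step 1: $\tilde\xi$ moves with speed at least $L$.} Let
\[
\Delta=\max_{0\le t'\le t\le\delta}\bigl\{\tilde\xi(t')-\tilde\xi(t)+L(t-t')\bigr\}\ge0\,.
\]
If $s\le\delta$ and $\tilde\xi(s)+\Delta<x\le x_r$, then $\calC_s(s,x)$ lies to the right of $\tilde\xi$, and so $\tilde\rho_s(x)=b$. Hence $0\le P\le(c(b)-c(0))\Delta$.

Suppose that $\Delta>0$, and let it be attained at $t'<t$. By maximality, the line $y(s)=\tilde\xi(t)-L(t-s)$ satisfies $y\le\tilde\xi$ on $[t',t]$, and $y(t')=\tilde\xi(t')-\Delta$. Apply the entropy inequality for $c$ in the trapezoid between $x_l$ and $y$. The function $Lc+q$ is non-decreasing, so the inflow through $y$ is at most $Lc(b)+q(b)$. The interval $(y(t'),\tilde\xi(t'))$ has cost at least $c(0)\Delta$. Therefore
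\[
A(t)-A(t')\le\bigl(Lc(b)+q(b)\bigr)(t-t')-c(0)\Delta\,.
\]
Moreover $\tilde\xi(t)-\tilde\xi(t')=L(t-t')-\Delta$. Inserting these bounds in \eqref{eq:balance} gives
\[
\int_{t'}^t\Lambda(r(s))\,ds\le\bigl(2Lc(b)+q(b)\bigr)(t-t')-2c(0)\Delta\,,
\]
which contradicts (c). So $\Delta=0$. That is, $\tilde\xi(t)-Lt$ is non-decreasing, $\tilde\rho=b$ on $(\tilde\xi,x_r)$, and $P=0$.

\emph{Step 2: $\tilde\xi-\xi$ is non-decreasing.} By Step 1, $\tilde\xi$ has a Lipschitz inverse, so its graph is a Lipschitz curve. Let $\tilde r\in[0,b]$ be the strong trace of $\tilde\rho$ on it from the left. The conservation law and the entropy inequality for $c$ give, as measures on $(0,\delta)$,
\[
(b-\tilde r)\,d\tilde\xi=\bigl(\vartheta(b)+\vartheta(\tilde r)\bigr)\,dt\,,\qquad dA\le c(\tilde r)\,d\tilde\xi+q(\tilde r)\,dt\,.
\]
Take densities with respect to $dt$ and use \eqref{eq:balance}. For almost every $t$ we obtain
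\[
\tilde r<b\,,\qquad\tilde\xi'=S(\tilde r)\,,\qquad\Lambda(r)\le\Lambda(\tilde r)\,.
\]
Since $\Lambda$ and $S$ are increasing, $\tilde\xi'\ge\dot\xi$ almost everywhere. The singular part of $d\tilde\xi$ is non-negative, so $\tilde\xi-\xi$ is non-decreasing. In particular it is non-negative.

\emph{Step 3: conclusion.} Let $w=\tilde\sfR-\sfR$. It vanishes for $x\le x_l$ and for $x\ge\tilde\xi(t)$. Between the two curves,
\[
w(t,x)=\int_x^{\tilde\xi(t)}(b-\tilde\rho_t)\,dy\in\bigl[0,\,b(\tilde\xi-\xi)(t)\bigr]\,.
\]
Lemma~\ref{lem:max}, applied to $w$ and to $-w$, and Step 2 show that $0\le w(t,\cdot)\le b(\tilde\xi-\xi)(t)$ on all of $\R$. Subtracting the two balance conditions gives
\[
\int_\xi^{\tilde\xi}\bigl(c(\tilde\rho)+c(b)\bigr)\,dx=\int_{x_l}^\xi\bigl(c(\rho)-c(\tilde\rho)\bigr)\,dx\,.
\]
The left-hand side is at least $2c(0)(\tilde\xi-\xi)$. By convexity, the right-hand side is at most
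\[
-\int_{x_l}^\xi c'(\rho)\,\partial_xw\,dx=-c'(r)\,w(t,\xi)+\int_{x_l}^\xi w\,\partial_x\bigl(c'(\rho)\bigr)\,dx\le b\,|J|\,\Lip(\rho)\max_{[0,b]}c''\;(\tilde\xi-\xi)\,.
\]
By \eqref{eq:J}, $\tilde\xi=\xi$, and then $w=0$.
\end{proof}

\subsection{Restoring the balance}
For an admissible pair define the imbalance
\[
\calB(t)=2c(0)\,\xi(t)+\int_\R\sign(\xi(t)-y)\bigl(c(\rho_t(y))-c(0)\bigr)\,dy\,.
\]
If the support of $\rho$ and the curve $\xi$ lie in $(-1,1)$, then $\calB(t)=-2\sfF_\rho(t,\xi(t))$. Such a pair is an entropy solution exactly when $\calB\equiv0$.

Suppose the pair is piecewise Lipschitz, with left and right traces $\rho^-$ and $\rho^+$ on $\xi$. Then
\begin{equation}\label{eq:Bdot}
\dot\calB=\dot\xi\,\bigl(c(\rho^-)+c(\rho^+)\bigr)+q(\rho^-)-q(\rho^+)-D_l+D_r\,,
\end{equation}
where $D_l$ and $D_r$ are the total rates at which the shocks to the left and to the right of $\xi$ dissipate $c$. The next lemma uses distant shocks to cancel the right-hand side.

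\begin{lemma}\label{lem:blocks}
Suppose that $c$ is not affine. Let $(\rho,\xi)$ be an admissible pair on a bounded time interval, with $\dot\calB$ piecewise constant. Then it becomes an entropy solution supported in $(-1,1)$ after adding finitely many distant waves, translating in $x$, and rescaling $t$ and $x$ by a common factor.

These operations depend only on the function $\calB$ and on bounds for $\xi$ and the support of $\rho$. The initial values of the added waves can be taken piecewise constant if $\dot\calB$ is constant, and Lipschitz if $\dot\calB=0$ initially.
\end{lemma}

\begin{proof}
Given a height $e\in(0,1)$ and a time $t_*$, consider the following compactly supported entropy solution for the flux $\vartheta$. It has a plateau of height $e$. At the front it decreases from $e$ to $0$, which produces no shock. At the back it rises from $0$ to $e$. The rising part is a centred compression wave that focuses at time $t_*$, and is a shock afterwards. If the plateau is long enough, there is no interaction during the given time interval. The initial value can be taken piecewise constant if $t_*$ is the initial time, and Lipschitz if $t_*$ is later.

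This wave dissipates nothing before $t_*$. After $t_*$ it dissipates $c$ at the constant rate
\[
d(e)=\int_0^ec''(k)\bigl(\vartheta(k)-k\beta(e)\bigr)\,dk\,.
\]
The function $d$ is continuous, tends to $0$ as $e\to0$, and is positive for some $e$. So every positive number is a finite sum of values of $d$.

Placing such a wave far to the right of everything else raises $\dot\calB$ by $d(e)$ from time $t_*$ on. Placing its mirror image far to the left lowers $\dot\calB$ by the same amount. With finitely many waves we can therefore make $\calB$ constant. A translation by $x_0$ adds $2c(0)x_0$ to $\calB$, so we can make $\calB\equiv0$. Rescaling preserves this identity and \eqref{eq:EI}, and brings the whole configuration into $(-1,1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}\label{sec:proofA}

\subsubsection*{Choice of the states}
Fix any $b\in(0,1)$. Since $\Lambda(r)\to\infty$ as $r\to b$, we can choose $r_*$ satisfying the second condition in \eqref{eq:conditions}. The function $\Lambda$ does not depend on $a$. As $a\to1$, $E(r_*)$ has a positive limit and $c(a)\to\infty$, so $|D'(r_*)|\to\infty$ by \eqref{eq:derivatives}. Hence both conditions hold for some $a\in(b,1)$. We take $\eps$ so small that every $r\in\calK$ has values in $(0,b)$ and satisfies $\Lambda(r)>2Lc(b)+q(b)$.

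\subsubsection*{A continuum of solutions}
For each $\phi$, take the function $r$ of Lemma~\ref{lem:delay} and the pair \eqref{eq:wedge}. Cut it off by using the initial datum $a\one_{(-x_1,0)}+b\one_{(0,x_1)}$, with $x_1$ large. The two outer jumps open into rarefaction fans, which do not reach $\sigma$ or $\xi$ before time $T_1$. By Lemma~\ref{lem:wedge} we obtain an admissible pair whose only shock is $\sigma$. By \eqref{eq:Bdot} and \eqref{eq:delay},
\[
\dot\calB(t)=\Lambda(r(t))-q(b)-D\bigl(r(\theta_r(t))\bigr)=\Lambda(r_*)-q(b)-D(r_*)\,.
\]
So $\dot\calB$ is constant, and $\calB$ does not depend on $\phi$. Lemma~\ref{lem:blocks} turns all these pairs into entropy solutions on a common interval $[0,T]$, with one and the same piecewise constant datum $\bar\rho$. They have property (i). They are distinct, because before rescaling $\dot\xi=S(r)$, with $S$ injective and $r'=\phi$ on $(1,T_1)$.

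\subsubsection*{Uniqueness after positive times}
Each of these solutions satisfies the hypotheses of Proposition~\ref{prop:ws} at every $t_0\in(0,T)$. If another entropy solution agrees with it at a time $s>0$, the interval of agreement is closed by continuity and can be prolonged by the proposition. This proves (ii).

It follows that two distinct members $\rho^1$ and $\rho^2$ of the family already differ on $[0,T/2]$. Any map as in (iii) must send $\rho^i_s$ to $\rho^i_{s+\cdot}$ for $0<s<T/2$. As $s\to0$, both data tend to $\bar\rho$ in $L^1$, while the solutions tend to $\rho^1$ and $\rho^2$. This proves (iii). The two-state datum is treated in Appendix~\ref{app}.

\subsubsection*{A Lipschitz datum}
We construct an admissible pair on $[-3,0]$ that starts from Lipschitz data and ends with the jump from $a$ to $b$ at $\xi(0)=0$. Fix $e\in(b,a)$ and put
\[
s_e=\frac{\vartheta(e)+\vartheta(b)}{e-b}\,,\qquad\text{so that}\qquad s_e>\beta(e)>\vartheta'(e)\,.
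\]
Let $u$ be the entropy solution for the flux $-\vartheta$ that consists, from left to right, of:
\begin{itemize}
\item a Lipschitz ramp rising from $0$ to $a$, followed by a long plateau of height $a$;
\item a centred compression wave from $a$ down to $e$, focusing at $(t,x)=(0,0)$;
\item a plateau of height $e$;
\item a centred compression wave from $e$ down to $0$, focusing at time $-2$. It continues as a shock of speed $-\beta(e)$, positioned so as to pass through $(-1,s_e)$.
\end{itemize}
The inequalities for $s_e$ show that the middle plateau has positive length. The function $u_{-3}$ is Lipschitz.

On $[-3,-2]$, let $\xi$ rest at a point to the right of the support of $u$. On $[-2,-1]$, let it move at constant speed through the vacuum to the point $s_e$. On these two intervals take $\rho=u$.

On $[-1,0]$, let $\xi(t)=-s_et$. This curve runs inside the plateau of height $e$. To its left take $\rho=u$. To its right take the state $b$, followed by a rarefaction fan from $b$ to $0$ centred at $(-1,s_e)$. The fan stays to the right of $\xi$ by \eqref{eq:transversal}, applied with $(b,e)$ in place of $(r,b)$.

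Along $\xi$, \eqref{eq:EI} is an equality in the vacuum. On $[-1,0]$ it holds by the mirror image of the computation in Lemma~\ref{lem:wedge}.

At time $0$, the density is $a$ just to the left of $\xi(0)=0$ and $b$ just to the right. So for a short time we can continue near the origin with any of the pairs \eqref{eq:wedge}, rescaled by a small common factor. By \eqref{eq:Bdot}, $\dot\calB=0$ on $(-3,-2)$. On each of the three later intervals $\dot\calB$ is constant and independent of $\phi$. Lemma~\ref{lem:blocks} now gives a continuum of entropy solutions with a common Lipschitz datum, which vanishes near its turning point.\qed

\begin{remark}\label{rem:bounded}
Unboundedness of $c$ was used only to obtain \eqref{eq:conditions}, and these conditions also hold for some bounded costs. Take $\vartheta(\rho)=\rho(1-\rho)$, $c(\rho)=1+\alpha\rho^2$, $a=1/2$ and $b=2r_*=\alpha^{-1/2}$. As $\alpha\to\infty$,
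\[
\Lambda(r_*)\to10\,,\qquad2Lc(b)+q(b)\to5\,,\qquad\Lambda'(r_*)\sim30\sqrt\alpha\,,\qquad|D'(r_*)|\sim\alpha/4\,.
\]
So the conclusions of Theorem~\ref{thm:A} hold for large $\alpha$. For an affine cost $D\equiv0$, and the feedback disappears.
\end{remark}

\appendix
\section{A two-state datum for the original model}\label{app}

For \eqref{eq:original} we have $L=1$ and
\[
q(k)=1-2\log(1-k)-\frac1{1-k}\,.
\]
With $z=(1-r)/(1-a)$, a direct computation gives
\[
D(r)=g(z):=z-\frac1z-2\log z\,,\qquad D'(r)=-\frac{(z-1)^2}{z\,(1-r)}\,.
\]
Take $b=9/10$ and $r_*=7/10$. Then $S(r_*)=3/2$, and
\[
\Lambda(r_*)-q(b)=\frac{80}3-2\log3\in(24.4,\,24.5)\,,\qquad\Lambda'(r_*)=\frac{11}{10}\cdot\frac{700}9<86\,.
\]
Since $2Lc(b)=20$, the second condition in \eqref{eq:conditions} holds.

We have $g(31)<24.2$ and $g(32)>25$. So there is $z\in(31,32)$ with $g(z)=\Lambda(r_*)-q(b)$. Let $a=1-3/(10z)$, which is about $0.9904$. Then
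\[
|D'(r_*)|>\tfrac{10}3\,(z-2)>96\,,
\]
so the first condition holds as well.

Choose $x_0\in(-1,1)$ with $c(a)(1+x_0)=c(b)(1-x_0)$. This is the turning point of $\bar\rho=a\one_{(-1,x_0)}+b\one_{(x_0,1)}$. For a short time, place any of the rescaled pairs \eqref{eq:wedge} at $x_0$, and centred rarefaction fans at $x=\pm1$. Since $a,b>1/2$, the density at both exits is $1/2$, so the two outflows of cost cancel. As in \eqref{eq:Bdot}, and by \eqref{eq:delay},
\[
\frac d{dt}\Bigl(\int_{-1}^{\xi(t)}c(\rho_t)\,dx-\int_{\xi(t)}^1c(\rho_t)\,dx\Bigr)=\Lambda(r_*)-q(b)-D(r_*)=0\,.
\]
All these pairs are therefore entropy solutions with datum $\bar\rho$, and no additional waves are needed. Properties (i)--(iii) follow as in Section~\ref{sec:proofA}.

\begin{thebibliography}{99}

\bibitem{survey}
D.~Amadori, B.~Andreianov, M.~Di~Francesco, S.~Fagioli, T.~Girard, P.~Goatin, P.~Markowich, J.-F.~Pietschmann, M.~D.~Rosini, G.~Russo, G.~Stivaletta, and M.-T.~Wolfram.
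The mathematical theory of Hughes' model: a survey of results.
In {\em Crowd Dynamics, Volume 4}. Birkh\"auser, 2023.

\bibitem{AD}
D.~Amadori and M.~Di~Francesco.
The one-dimensional Hughes model for pedestrian flow: Riemann-type solutions.
{\em Acta Math. Sci. Ser. B}, 32:259--280, 2012.

\bibitem{AGR}
D.~Amadori, P.~Goatin, and M.~D.~Rosini.
Existence results for Hughes' model for pedestrian flows.
{\em J. Math. Anal. Appl.}, 420:387--406, 2014.

\bibitem{AFRS}
B.~Andreianov, S.~Fagioli, M.~D.~Rosini, and G.~Stivaletta.
On stability of one-dimensional Hughes' dynamics with affine costs.
Preprint, 2025.

\bibitem{AG}
B.~Andreianov and T.~Girard.
Existence of solutions for a class of one-dimensional models of pedestrian evacuations.
{\em SIAM J. Math. Anal.}, 56, 2024.

\bibitem{ARS}
B.~Andreianov, M.~D.~Rosini, and G.~Stivaletta.
On existence, stability and many-particle approximation of solutions of 1D Hughes' model with linear costs.
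{\em J. Differential Equations}, 369:253--298, 2023.

\bibitem{BCDP}
G.~A.~Bonaschi, J.~A.~Carrillo, M.~Di~Francesco, and M.~A.~Peletier.
Equivalence of gradient flows and entropy solutions for singular nonlocal interaction equations in 1D.
{\em ESAIM Control Optim. Calc. Var.}, 21:414--441, 2015.

\bibitem{Chodron}
A.~Chodron de Courcel.
Well-posedness of multidimensional nonlocal conservation laws with nonlinear mobility and bounded force.
arXiv:2512.13535, 2025.

\bibitem{Daf}
C.~M.~Dafermos.
{\em Hyperbolic Conservation Laws in Continuum Physics}.
Springer, fourth edition, 2016.

\bibitem{DFR}
M.~Di~Francesco, S.~Fagioli, and E.~Radici.
Deterministic particle approximation for nonlocal transport equations with nonlinear mobility.
{\em J. Differential Equations}, 266:2830--2868, 2019.

\bibitem{DFRR}
M.~Di~Francesco, S.~Fagioli, M.~D.~Rosini, and G.~Russo.
Deterministic particle approximation of the Hughes model in one space dimension.
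{\em Kinet. Relat. Models}, 10:215--237, 2017.

\bibitem{DMPW}
M.~Di~Francesco, P.~A.~Markowich, J.-F.~Pietschmann, and M.-T.~Wolfram.
On the Hughes' model for pedestrian flow: the one-dimensional case.
{\em J. Differential Equations}, 250:1334--1362, 2011.

\bibitem{EGR}
N.~El-Khatib, P.~Goatin, and M.~D.~Rosini.
On entropy weak solutions of Hughes' model for pedestrian motion.
{\em Z. Angew. Math. Phys.}, 64:223--251, 2013.

\bibitem{FT}
S.~Fagioli and O.~Tse.
On gradient flow and entropy solutions for nonlocal transport equations with nonlinear mobility.
{\em Nonlinear Anal.}, 221:112904, 2022. arXiv:2105.11389.

\bibitem{Hughes}
R.~L.~Hughes.
A continuum theory for the flow of pedestrians.
{\em Transportation Res. Part B}, 36:507--535, 2002.

\bibitem{JS}
H.~Jia and V.~\v Sver\'ak.
Are the incompressible 3d Navier--Stokes equations locally ill-posed in the natural energy space?
{\em J. Funct. Anal.}, 268:3734--3766, 2015.

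\bibitem{Kru}
S.~N.~Kru\v zkov.
First order quasilinear equations with several independent variables.
{\em Mat. Sb. (N.S.)}, 81(123):228--255, 1970.

\bibitem{RS}
E.~Radici and F.~Stra.
Entropy solutions of mildly singular nonlocal scalar conservation laws with congestion via deterministic particle method.
{\em SIAM J. Math. Anal.}, 55, 2023.

\bibitem{Sto}
H.~Storbugt.
Convergence of rough follow-the-leader approximations and existence of weak solutions for the one-dimensional Hughes model.
Preprint, 2024.

\bibitem{Vas}
A.~Vasseur.
Strong traces for solutions of multidimensional scalar conservation laws.
{\em Arch. Ration. Mech. Anal.}, 160:181--193, 2001.

\end{thebibliography}

\end{document}
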